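\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\empt}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Off-diagonal poset Ramsey numbers are smaller than $mn$\\ by nearly a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The poset Ramsey number of the Boolean lattices $B_m$ and $B_n$ is the least $N$ for which every blue/red coloring of $B_N$ has a blue induced copy of $B_m$ or a red induced copy of $B_n$. We prove that it is $O(mn\log\log n/\log(n/m))$ for $\log n\le m\le n/2$. The best previous bound in this range was $(1-o(1))mn$. Our argument also applies when the smaller poset is assigned many colors. For a fixed poset $P$, assigning up to $n^{1-\eps}$ colors to $P$ and one color to $B_n$ gives a Ramsey number of order exactly $n$.
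\end{abstract}

\section{Introduction}

Ramsey numbers of posets in the Boolean lattice were introduced by Axenovich and Walzer \cite{AW}. Write $B_N$ for the family $2^{[N]}$ ordered by inclusion. A \emph{copy} of a poset $P$ always means an induced copy, that is, the image of a map $\varphi:P\to B_N$ with $a\le b$ exactly when $\varphi(a)\subseteq\varphi(b)$. The number $R_k(P_1,\dots,P_k)$ is the least $N$ such that every $k$-coloring of $B_N$ has a copy of $P_c$ in color $c$ for some $c$. We write $R_k(P)$ when all the $P_c$ equal $P$. The \emph{height} of $P$ is the size of its largest chain, and its \emph{$2$-dimension} is the least $d$ for which $B_d$ contains a copy of $P$. Logarithms are natural unless a base is shown.

Every finite poset lies in some Boolean lattice, so the basic quantities are the numbers $R_2(B_m,B_n)$ with $m\le n$. The blob lemma of \cite{AW}, which goes back to Kierstead and Trotter \cite{KT}, gives
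\[ R_2(B_m,B_n)\le mn+m+n. \]
Lu and Thompson \cite{LT} lowered this by a multiple of $n$, and Axenovich and Winter \cite{AWdiag} proved
\[ R_2(B_m,B_n)\le mn-(1-o(1))\,n\log_2 m \qquad (m\to\infty). \]
Both results keep the leading term $mn$. At one end of the range we know that $R_2(B_2,B_n)=n+\Theta(n/\log n)$, by work of Gr\'osz, Methuku and Tompkins \cite{GMT} and Axenovich and Winter \cite{AWfixed}. At the other end, Gajdzica, Hodor and Micek \cite{GHM} recently showed that $R_2(B_n)=\Omega((n/\log n)^{3/2})$.

Our subject is the range in between, where we show that $mn$ is not the correct order of magnitude.

\begin{thm}\label{thm:two}
If $n\ge16$ and $\log n\le m\le n/2$, then
\[ R_2(B_m,B_n)=O\!\left(mn\,\frac{\log\log n}{\log(n/m)}\right). \]
\end{thm}

\noindent
For $m\le n^{1-\eps}$ this saves a factor of order $\log n/\log\log n$. The bound is $o(mn)$ as soon as $n/m$ exceeds every power of $\log n$.

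The proof extends to many colors. M\'eroueh's theorem \cite{Meroueh} implies that $R_k(P)=O_P(k)$. Bohman, Cong, Dubroff, Huang, Li and Ngo \cite{diamond} proved that $R_k(B_2)=2k$, by an induction on Ramsey numbers in which the colors are divided between two different posets. We study such mixed numbers when one of the posets is a large Boolean lattice. Merging the colors assigned to $P$ gives
\begin{equation}\label{eq:merge}
R_{k+1}(P,\dots,P,B_n)\le R_2(B_{R_k(P)},B_n)=O_P(kn).
\end{equation}
Our main theorem shows that the number of colors costs far less than this.

\begin{thm}\label{thm:main}
Let $P_1,\dots,P_k$ be posets of height at most $h$ and $2$-dimension at most $d$, where $d\ge1$. If $n\ge\max\{16,2kd\}$, then
\[ R_{k+1}(P_1,\dots,P_k,B_n)\le 2^{17}\,n\log(k\log n)\left(1+\frac{h}{\log(n/(kd))}\right). \]
\end{thm}

\noindent
The lattice $B_m$ has height $m+1$ and $2$-dimension $m$. So Theorem~\ref{thm:two} is the case $k=1$, $P_1=B_m$, and we also obtain the following.

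\begin{corollary}
Fix $\eps>0$. If $m\ge\log n$ and $km\le n^{1-\eps}$, then $R_{k+1}(B_m,\dots,B_m,B_n)=O(mn)$. If in addition $k=n^{o(1)}$, then this number is $o(mn)$.
\end{corollary}

\noindent
For a fixed poset, a variant of the argument removes the factor $k$ from (\ref{eq:merge}) altogether.

\begin{thm}\label{thm:fixed}
For every poset $P$ and every $\eps>0$ we have, uniformly over $1\le k\le n^{1-\eps}$,
\[ R_{k+1}(P,\dots,P,B_n)=\Theta(n). \]
\end{thm}

\noindent
We do not reach the diagonal. Theorem~\ref{thm:two} improves on the blob lemma only when $n/m$ is at least a large power of $\log n$, and the conjecture of Lu and Thompson \cite{LT} that $R_2(B_n)=o(n^2)$ remains open. We also have no matching lower bound for Theorem~\ref{thm:two}. For example, when $m=\lfloor\sqrt n\rfloor$ we do not know whether $R_2(B_m,B_n)\le m^{1-c}n$ for some $c>0$.

\section{Proof of Theorem~\ref{thm:main}}

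Throughout, fix a coloring of $B_N$ with colors $0,1,\dots,k$ that has no copy of $B_n$ in color $0$. Let $\cF_c$ be the class of color $c$, and put $\cF=\cF_1\cup\dots\cup\cF_k$. A \emph{$p$-random} subset of a set contains each element independently with probability $p$.

Given $S\subseteq T\subseteq[N]$ and $c\in[k]$, we call a set $X$ \emph{$c$-flexible on $[S,T]$} if for every $A\subseteq X$ there is a set $Z$ with $S\subseteq Z\subseteq T$ and $Z\cup A\in\cF_c$. Subsets of a $c$-flexible set are $c$-flexible. Our first lemma is the embedding used in the blob lemma \cite{AW}. A related search for coordinates that can be varied at several heights underlies \cite{Meroueh}.

\begin{lem}\label{lem:stack}
Let $S_1\subseteq T_1\subseteq S_2\subseteq T_2\subseteq\dots\subseteq S_h\subseteq T_h$. Suppose that a $d$-set $X$ is disjoint from $T_h$ and is $c$-flexible on every $[S_i,T_i]$. Then $\cF_c$ contains a copy of every poset $P$ of height at most $h$ and $2$-dimension at most $d$.
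\end{lem}

\begin{proof}
Let $\psi$ embed $P$ in $2^X$, and let $r(a)\in[h]$ be the size of the largest chain with top element $a$. Choose $Z_a$ with $S_{r(a)}\subseteq Z_a\subseteq T_{r(a)}$ and $\varphi(a):=Z_a\cup\psi(a)\in\cF_c$. If $a<b$ then $r(a)<r(b)$, so $Z_a\subseteq Z_b$ and $\varphi(a)\subseteq\varphi(b)$. Conversely, if $\varphi(a)\subseteq\varphi(b)$ then intersecting with $X$ gives $\psi(a)\subseteq\psi(b)$, so $a\le b$.
\end{proof}

When $k=1$, every $X$ disjoint from $T$ is flexible on an interval $[S,T]$ of dimension $n$, and this yields the blob lemma. We will use much shorter intervals. We first show that a random sequence of short intervals meets $\cF$ in every interval with a probability that is not too small. We convert this into a large supply of flexible sets for each interval, and then find one set that is flexible on $h$ of the intervals.

The absence of $B_n$ in color $0$ enters only through the following chain lemma, a version of the one in \cite{GMT}.

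\begin{lem}\label{lem:chain}
Let $X$ be an $n$-set and let $Y_1\subseteq\dots\subseteq Y_t\subseteq[N]\setminus X$. Then there are sets $A_1\subseteq\dots\subseteq A_t\subseteq X$ with $Y_i\cup A_i\in\cF$ for all $i$.
\end{lem}

\begin{proof}
For $A\subseteq X$, let $f(A)$ be the largest $j\in\{0,\dots,t\}$ for which there are $A_1\subseteq\dots\subseteq A_j\subseteq A$ with $Y_i\cup A_i\in\cF$ for all $i\le j$. The function $f$ is increasing. If $f(X)<t$, then the sets $A\cup Y_{f(A)+1}$ form a copy of $B_n$. None of them lies in $\cF$, by the maximality of $f(A)$. This is a contradiction.
\end{proof}

Flexible sets come from shattering. A family $\cW\subseteq2^U$ \emph{shatters} $X\subseteq U$ if $\{W\cap X:W\in\cW\}=2^X$. Pajor's lemma \cite{Pajor} states that $\cW$ shatters at least $|\cW|$ subsets of $U$.

\begin{lem}\label{lem:shatter}
Let $S,U,Q\subseteq[N]$, and let $\cW$ be the family of all $W\subseteq U$ such that $S\cup W\cup H\in\cF$ for some $H\subseteq Q$. Then there are at least $|\cW|$ pairs $(X,c)$ such that $X\subseteq U$ and $X$ is $c$-flexible on $[S,\,S\cup(U\setminus X)\cup Q]$.
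\end{lem}

\begin{proof}
Define $\cW_c$ in the same way as $\cW$, with $\cF_c$ in place of $\cF$. Then $\sum_c|\cW_c|\ge|\cW|$. By Pajor's lemma it suffices to show that every $X$ shattered by $\cW_c$ is $c$-flexible. Given $A\subseteq X$, choose $W\in\cW_c$ with $W\cap X=A$, and choose $H\subseteq Q$ with $S\cup W\cup H\in\cF_c$. Then $Z=S\cup(W\setminus X)\cup H$ is as required.
\end{proof}

The next lemma is the minimal fragment argument of Park and Pham \cite{PP}, which grew out of \cite{ALWZ}; see also \cite{Bell}. We need a form that carries an arbitrary test function, so that it can be iterated. Let $\langle\cH\rangle$ denote the family of sets that contain a member of $\cH$, and put
\[ s=\lfloor\log_2n\rfloor+1. \]

\begin{lem}\label{lem:frag}
Let $\cH\subseteq2^{[N]}$ consist of sets of size at most $n$, and let $0<\rho<1$. Let $Q^1,\dots,Q^s$ be independent $\rho$-random subsets of $[N]$, with union $Q$. There is a family $\cG$, determined by $\cH$ and $Q^1,\dots,Q^s$, such that $\cH\subseteq\langle\cG\rangle$ and, for every $g:2^{[N]}\to[0,\infty)$,
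\begin{equation}\label{eq:frag}
\E\sum_{G\in\cG}\Big(\frac{\rho}{16}\Big)^{|G|}g(Q\cup G)\le2\,\E\big[g(Q)\,\mathbf 1_{Q\in\langle\cH\rangle}\big].
\end{equation}
\end{lem}

\begin{proof}
Put $\tau_j=n/2^{j-1}$ and $\cH_0=\cH$. For $j=1,\dots,s$, consider the inclusion-minimal members of $\{H\setminus Q^j:H\in\cH_{j-1}\}$. Place those of size greater than $\tau_j/2$ in $\cK_j$, and place the others in $\cH_j$. Thus the members of $\cH_{j-1}$ have size at most $\tau_j$, and $\cH_s\subseteq\{\empt\}$. Set $\cG=\cK_1\cup\dots\cup\cK_s\cup\cH_s$. Each member of $\cH_{j-1}$ contains a member of $\cK_j\cup\cH_j$, so $\cH\subseteq\langle\cG\rangle$. By induction on $j$,
\begin{equation}\label{eq:complete}
H\cup Q^1\cup\dots\cup Q^j\in\langle\cH\rangle\quad\text{for all }H\in\cH_j.
\end{equation}

Write $\Gamma=\E[g(Q)\mathbf 1_{Q\in\langle\cH\rangle}]$. By (\ref{eq:complete}), the family $\cH_s$ contributes at most $\Gamma$ to the left side of (\ref{eq:frag}).

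To bound the contribution of $\cK_j$, condition on the sets $Q^i$ with $i\ne j$, and let $Q'$ be their union. This determines $\cH_{j-1}$. For each $Z\in\langle\cH_{j-1}\rangle$, fix a member $H_Z\subseteq Z$ of $\cH_{j-1}$.

Suppose that $G\in\cK_j$, and let $Z=Q^j\cup G$. This union is disjoint, and $Z\in\langle\cH_{j-1}\rangle$. Since $H_Z\setminus Q^j\subseteq G$, minimality gives $G=H_Z\setminus Q^j$. So each $Z$ arises from at most $2^{\tau_j}$ pairs $(Q^j,G)$. For each such pair we have $|G|>\tau_j/2$ and
\[ \Pr[Q^j=Z\setminus G]\le\rho^{-|G|}\Pr[Q^j=Z]. \]
The conditional contribution of $\cK_j$ is therefore at most
\[ 2^{\tau_j}16^{-\tau_j/2}\sum_{Z\in\langle\cH_{j-1}\rangle}\Pr[Q^j=Z]\,g(Q'\cup Z). \]
By (\ref{eq:complete}), every set $Q'\cup Z$ in this sum lies in $\langle\cH\rangle$. Removing the conditioning, we see that $\cK_j$ contributes at most $2^{-\tau_j}\Gamma$. Finally, $\tau_s\ge1$, so $\sum_j2^{-\tau_j}\le2^{-1}+2^{-2}+2^{-4}+\dots<1$.
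\end{proof}

\begin{rem}
One could instead fix the sets $A_i$ of Lemma~\ref{lem:chain} by pigeonhole, as in \cite{GMT}. This costs about $\log t$ for each element of $X$, which would cancel our saving when $m$ is a power of $n$. In the setting of Theorem~\ref{thm:two}, Lemma~\ref{lem:frag} reduces the cost to $O(\log\log n)$.
\end{rem}

Our last lemma is a one-sided coupling bound in the style of Marton \cite{Marton}.

\begin{lem}\label{lem:delete}
Let $\cX\subseteq2^\Omega$ be closed under taking subsets, and let $0<r<1$. Suppose that an $r$-random subset of $\Omega$ lies in $\cX$ with probability $\sigma>0$. Let $X_0$ be an $(r/2)$-random subset of $\Omega$, and let $J$ be a smallest set with $X_0\setminus J\in\cX$. Then $\E|J|\le\log(1/\sigma)$.
\end{lem}

\begin{proof}
Let $X'$ be an $r$-random set conditioned to lie in $\cX$, and expose it one element at a time. Let $r_y$ be the conditional probability that $y\in X'$, given the earlier elements. Since $\cX$ is closed under taking subsets, $r_y\le r$. The chain rule for relative entropy gives
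\[ \sum_y\E\,\kappa(r_y)=\log\frac1\sigma,\qquad\text{where }\kappa(x)=x\log\frac xr+(1-x)\log\frac{1-x}{1-r}. \]
We have $\kappa(r)=\kappa'(r)=0$, and $\kappa''\ge1/r$ on $(0,r]$. Hence, for $0\le x\le r$,
\[ \kappa(x)\ge\frac{(r-x)^2}{2r}\ge\max\{r/2-x,0\}. \]
Take independent uniform variables $\xi_y\in[0,1]$. Put $y$ in $X'$ when $\xi_y\le r_y$, and put $y$ in $X_0$ when $\xi_y\le r/2$. Then
\[ \E|X_0\setminus X'|=\sum_y\E\max\{r/2-r_y,0\}\le\log(1/\sigma). \]
Since $X_0\cap X'\in\cX$, the lemma follows.
\end{proof}

We now prove a more general statement, in which the number $t$ of intervals is a free parameter.

\begin{thm}\label{thm:general}
Let $P_1,\dots,P_k$ have height at most $h$ and $2$-dimension at most $d$. Let $N\ge2n$ and $t\ge4kh$ be integers, and put
\[ L=\log\Big(1+\frac{256\,snt}{N}\Big),\qquad D=nL+t\log(2k)+2. \]
If
\begin{equation}\label{eq:conditions}
N\ge2^{11}D\qquad\text{and}\qquad\frac{N}{256\,t}\exp\Big(-\frac{2^{11}hD}{N}\Big)\ge d,
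\end{equation}
then $R_{k+1}(P_1,\dots,P_k,B_n)\le N$.
\end{thm}

\begin{proof}
Put $p=1/(16t)$, $\rho=1/(8st)$ and $q=\rho/16$. At each step $i=1,\dots,t$ we make the following choices, independently of all other steps.
\begin{itemize}
\item Let $U_i$ be a $2p$-random subset of $[N]$. Let $W_i$ be a uniformly random subset of $U_i$, and put $V_i=U_i\setminus W_i$.
\item Independently, let $Q_i$ be the union of $s$ independent $\rho$-random subsets of $[N]$, and let $c_i$ be uniform in $[k]$.
\end{itemize}
Define $S_0=\empt$, $S_i=S_{i-1}\cup U_i\cup Q_i$ and $\Omega=[N]\setminus S_t$. The elements of $[N]$ lie in $S_t$ independently, each with probability at most $1/4$. Hoeffding's inequality gives
\begin{equation}\label{eq:omega}
\Pr[|\Omega|<N/2]\le e^{-N/8}\le e^{-D}\le1/2.
\end{equation}
The rest of the proof has three parts.

\medskip\noindent\emph{Part 1: meeting $\cF$ at every step.}
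Call step $i$ \emph{good} if $S_{i-1}\cup W_i\cup H\in\cF$ for some $H\subseteq Q_i$. We claim that
\begin{equation}\label{eq:good}
\Pr[\text{all steps are good}]\ge2^{-t-1}e^{-nL}.
\end{equation}

For $T\subseteq[N]$, let $g_i(T)$ be the probability that steps $i+1,\dots,t$ are all good when the process is restarted from $S_i=T$. Thus $g_t\equiv1$, and $g_0(\empt)$ is the probability in (\ref{eq:good}). Let $\cG_i(T)$ be the family that Lemma~\ref{lem:frag} produces from the $s$ sets making up $Q_i$ and the family
\[ \cH_i(T)=\{H\subseteq[N]:|H|\le n\text{ and }T\cup W_i\cup H\in\cF\}. \]
Condition on $U_i$ and $W_i$, apply (\ref{eq:frag}) with $g(Z)=g_i(T\cup U_i\cup Z)$, and then average. For every fixed $T$ this gives
\begin{equation}\label{eq:onestep}
\E\sum_{G\in\cG_i(T)}q^{|G|}\,g_i(T\cup U_i\cup Q_i\cup G)\le2g_{i-1}(T).
\end{equation}

A \emph{branch} of length $i$ is a sequence $(G_1,\dots,G_i)$ such that $G_j\in\cG_j(S_{j-1}\cup G_1\cup\dots\cup G_{j-1})$ for every $j\le i$. Summing over all branches of length $i$, define
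\[ \Phi_i=\sum q^{|G_1|+\dots+|G_i|}\,g_i(S_i\cup G_1\cup\dots\cup G_i), \]
so that $\Phi_0=g_0(\empt)$. The branches of length $i-1$ are determined by the first $i-1$ steps. Applying (\ref{eq:onestep}) to each of them gives $\E\Phi_i\le2\,\E\Phi_{i-1}$. Hence $\E\Phi_t\le2^tg_0(\empt)$.

Now consider an outcome with $|\Omega|\ge N/2$, and let $X$ be any $n$-subset of $\Omega$. Apply Lemma~\ref{lem:chain} to the increasing sequence $Y_i=S_{i-1}\cup W_i$ to obtain sets $A_1\subseteq\dots\subseteq A_t\subseteq X$. We build a branch whose terms are pairwise disjoint and satisfy $G_i\subseteq A_i$. Suppose that $G_1,\dots,G_{i-1}$ have been chosen, and let $G'\subseteq A_i$ be their union. Then $A_i\setminus G'\in\cH_i(S_{i-1}\cup G')$, so $A_i\setminus G'$ contains some $G_i\in\cG_i(S_{i-1}\cup G')$. This completes the construction.

Thus every $n$-subset of $\Omega$ contains the union of a branch of length $t$ with pairwise disjoint terms. A uniformly random $n$-subset of $\Omega$ contains a given set of size $a\le n$ with probability at most
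\[ (2n/N)^a=q^a(256\,snt/N)^a\le q^ae^{nL}. \]
The union bound now gives $1\le e^{nL}\Phi_t$. By (\ref{eq:omega}) we have $\E\Phi_t\ge\frac12e^{-nL}$, and (\ref{eq:good}) follows.

\medskip\noindent\emph{Part 2: many flexible sets at each step.}
Put $T_i=S_{i-1}\cup V_i\cup Q_i$, so that $S_{i-1}\subseteq T_i\subseteq S_i$. Let $\cX_i$ be the family of sets that are $c_i$-flexible on $[S_{i-1},T_i]$. Let $\cE$ be the event that $W_i\in\cX_i$ for all $i$.

Condition on all the sets $U_i$ and $Q_i$. This determines every $S_i$. The pairs $(W_i,c_i)$ remain independent, and $(W_i,c_i)$ is uniform on $2^{U_i}\times[k]$. By Lemma~\ref{lem:shatter}, the conditional probability that $W_i\in\cX_i$ is at least $1/k$ times the conditional probability that step $i$ is good. Multiplying over $i$ and using (\ref{eq:good}), we get
\begin{equation}\label{eq:E}
\Pr[\cE]\ge k^{-t}2^{-t-1}e^{-nL}>2e^{-D}.
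\end{equation}

Next we expose the process in a different order. At step $i$ we reveal $V_i$, $Q_i$ and $c_i$ first, and $W_i$ last. Just before $W_i$ is revealed, the family $\cX_i$ is known, and $W_i$ is an $r$-random subset of $[N]\setminus V_i$, where $r=p/(1-p)$. Let $\sigma_i$ be the conditional probability at that moment that $W_i\in\cX_i$. Taking conditional expectations one step at a time gives $\E[\mathbf 1_{\cE}\prod_i\sigma_i^{-1}]\le1$. Hence
\[ \Pr\Big[\cE\text{ holds and }\prod_i\sigma_i<e^{-D}\Big]\le e^{-D}. \]
Together with (\ref{eq:omega}) and (\ref{eq:E}), this shows that some outcome satisfies
\[ |\Omega|\ge N/2\qquad\text{and}\qquad\sum_i\log(1/\sigma_i)\le D. \]
Fix such an outcome. The family $\cX_i$ is closed under taking subsets, and $\Omega\subseteq[N]\setminus V_i$. So an $r$-random subset of $\Omega$ lies in $\cX_i$ with probability at least $\sigma_i$.

\medskip\noindent\emph{Part 3: a common flexible set.}
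Let $X_0$ be an $(r/2)$-random subset of $\Omega$, and let $J_i\subseteq X_0$ be a smallest set with $X_0\setminus J_i\in\cX_i$. We have $\E|X_0|\ge pN/4=N/(64t)$, and Lemma~\ref{lem:delete} gives $\E\sum_i|J_i|\le D$. So we can fix $X_0$ such that
\[ |X_0|-\frac{N}{128\,tD}\sum_i|J_i|\ge\frac{N}{128\,t}. \]
Put $\delta=128D/N$, and note that $\delta\le1/16$ by (\ref{eq:conditions}). Then $|X_0|\ge N/(128t)$ and $\sum_i|J_i|\le\delta t|X_0|$.

At least $t/2$ indices $i$ satisfy $|J_i|\le2\delta|X_0|$. Among them there is a set $I$ of at least $t/(2k)\ge2h$ indices on which $c_i$ takes a single value $c$. At least half of the elements of $X_0$ lie in $J_i$ for at most $4\delta|I|$ of the indices $i\in I$. Let $x$ be one of these elements, and draw $h$ indices from $I$ at random without replacement. Each draw is made from at least $|I|/2$ remaining indices. So $x$ avoids all $h$ of the chosen sets $J_i$ with probability at least $(1-8\delta)^h\ge e^{-16\delta h}$.

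It follows that, for some $h$ indices of $I$, the number of elements of $X_0$ lying in none of the corresponding sets $J_i$ is at least
\[ \frac{|X_0|}{2}\,e^{-16\delta h}\ge\frac{N}{256\,t}\exp\Big(-\frac{2^{11}hD}{N}\Big)\ge d. \]
Let $X$ consist of $d$ of these elements. Then $X$ is disjoint from $S_t$, and it is $c$-flexible on $[S_{i-1},T_i]$ for each of the $h$ chosen indices. By Lemma~\ref{lem:stack} there is a copy of $P_c$ in color $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A poset of $2$-dimension at most $d$ has height at most $d+1$, so we may assume that $h\le2d$. Put $\omega=n/(kd)\ge2$ and $\Lambda=\log(k\log n)\ge1$. We apply Theorem~\ref{thm:general} with
\[ t=4kh\qquad\text{and}\qquad N=\Big\lceil2^{16}n\Lambda\Big(1+\frac h{\log\omega}\Big)\Big\rceil. \]
These choices give
\[ \frac Nt\ge\frac{2^{14}n}{k\log\omega}=\frac{2^{14}d\omega}{\log\omega}. \]
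In particular $N/t\ge n/(k\log n)$. Since $s\le2\log n$, we get $L\le\log(1+512k\log^2n)\le9\Lambda$. Also $t\log(2k)\le8kd\Lambda\le4n\Lambda$. Hence $D\le2^4n\Lambda$.

It follows that $N\ge2^{11}D$ and $2^{11}hD/N\le\frac12\log\omega$. Finally,
\[ \frac N{256\,t}\,\omega^{-1/2}\ge\frac{64\,d\sqrt\omega}{\log\omega}\ge d. \]
So (\ref{eq:conditions}) holds, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}

The Ramsey number is clearly at least $n$. For the upper bound we may assume that $\eps\le1$ and that $n$ is large in terms of $P$ and $\eps$. Let $P$ have height $h$ and $2$-dimension at most $d$, where $d\ge1$. Put $M=\lceil100dn/\eps\rceil$ and $N=n+M$. Suppose for a contradiction that a coloring of $B_N$ has no copy of $B_n$ in color $0$ and no copy of $P$ in any of the colors $1,\dots,k$. We keep the notation $\cF$, and we put $Y=[M]$.

This time we fix the sets of Lemma~\ref{lem:chain} by pigeonhole, as in \cite{GMT}. The cost of doing so is spread over many scales, and we work at a scale where it is small.

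\medskip\noindent\emph{Choosing the scale.}
Give each $y\in Y$ an independent uniform label $u_y\in[0,1]$, and let $Y(x)=\{y:u_y\le x\}$. Put
\[ j_0=\lceil(1-\eps/2)\log_2n\rceil,\qquad j_1=\lfloor(1-\eps/4)\log_2n\rfloor, \]
so that $j_1-j_0\ge\frac\eps4\log n$. Let $x$ range over the multiples of $2^{-j_1}$ in $(0,1]$. For every labeling, Lemma~\ref{lem:chain} gives an increasing sequence of sets $A(x)\subseteq[N]\setminus Y$ with $A(x)\cup Y(x)\in\cF$ for all such $x$. There are only $(2^{j_1}+1)^n\le n^n$ increasing sequences. We may therefore fix one that works with probability at least $n^{-n}$.

For $j\le j_1$, let $\pi_j$ be the probability that $A(x)\cup Y(x)\in\cF$ for all multiples $x$ of $2^{-j}$ in $(0,1]$. Then $1\ge\pi_{j_0}\ge\dots\ge\pi_{j_1}\ge n^{-n}$. So there is a $j$ with $j_0\le j<j_1$ and $\pi_{j+1}\ge e^{-4n/\eps}\pi_j$. Put $t=2^j$, and note that
\[ n^{1-\eps/2}\le t\le n^{1-\eps/4}. \]

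For $i\in[t]$, let $U_i=Y(i/t)\setminus Y((i-1)/t)$ and $x_i=(i-\frac12)/t$. Define
\[ W_i=U_i\cap Y(x_i),\qquad V_i=U_i\setminus W_i, \]
\[ S_i=A(x_i)\cup U_1\cup\dots\cup U_{i-1},\qquad T_i=S_i\cup V_i. \]
Then $S_i\subseteq T_i\subseteq S_{i+1}$. Let $\cX_i$ be the family of subsets of $Y\setminus T_i$ that are $c$-flexible on $[S_i,T_i]$ for some $c\in[k]$. Let $\cE$ be the event that $W_i\in\cX_i$ for all $i$ and $\sum_i|W_i|\ge M/4$. We derive incompatible bounds on $\Pr[\cE]$.

\medskip\noindent\emph{The lower bound.}
Given $U_1,\dots,U_t$, the sets $W_i$ are independent, and $W_i$ is a uniform subset of $U_i$. Put
\[ \cW_i=\{W\subseteq U_i:S_i\cup W\in\cF\},\qquad\beta=\prod_i|\cW_i|\,2^{-|U_i|}. \]
The event defining $\pi_j$ is determined by $U_1,\dots,U_t$, and $\pi_{j+1}$ is the expectation of $\beta$ times the indicator of this event. Since $\beta\le1$, it follows that
\[ \Pr\big[\beta\ge\tfrac12e^{-4n/\eps}\big]\ge\pi_{j+1}-\tfrac12e^{-4n/\eps}\pi_j\ge\tfrac12n^{-n}. \]

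Condition on sets $U_1,\dots,U_t$ for which $\beta\ge\frac12e^{-4n/\eps}$. By Lemma~\ref{lem:shatter} with $Q=\empt$, the probability that $W_i\in\cX_i$ for all $i$ is at least $k^{-t}\beta\ge e^{-n}\beta\ge\frac12e^{-5n/\eps}$. By Hoeffding's inequality, the probability that $\sum_i|W_i|<M/4$ is at most $e^{-M/8}\le\frac14e^{-5n/\eps}$. Therefore
\begin{equation}\label{eq:lower}
\Pr[\cE]\ge\tfrac18\,n^{-n}e^{-5n/\eps}\ge n^{-2n}.
\end{equation}

\medskip\noindent\emph{The upper bound.}
Let $a_i$ be the number of $d$-sets in $\cX_i$, and put $b_i=1+(d!\,a_i)^{1/d}$. A $d$-set that belongs to $kh$ of the families $\cX_i$ is flexible in a single color on $h$ of the intervals. By Lemma~\ref{lem:stack} this would give a monochromatic copy of $P$. So in every outcome we have $\sum_id!\,a_i\le khM^d$. Put $z=(t/(kh))^{1/d}$, so that $n^{\eps/(3d)}\le z\le M$. By concavity,
\begin{equation}\label{eq:b}
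\sum_ib_i\le t+tM/z,\qquad\text{and hence}\qquad\frac z{2t}\sum_ib_i\le M.
\end{equation}

The family $\cX_i$ is closed under taking subsets. An ordering of a $w$-set in $\cX_i$ can therefore be specified by $\lfloor w/d\rfloor$ ordered $d$-sets from $\cX_i$ and at most $d-1$ further elements. So $\cX_i$ has at most $M^{d-1}b_i^w/w!$ members of size $w$, which gives the first of the two bounds
\begin{equation}\label{eq:sums}
\sum_{W\in\cX_i}\Big(\frac z{2t}\Big)^{|W|}\le M^{d-1}e^{zb_i/(2t)},\qquad\sum_{V\subseteq Y}\Big(\frac1{2t}\Big)^{|V|}\le e^{M/(2t)}.
\end{equation}
The second bound is immediate from the binomial theorem.

Each ordered partition $(V_1,W_1,\dots,V_t,W_t)$ of $Y$ occurs with probability $(2t)^{-M}$. Give each partition in $\cE$ the weight
\[ \prod_{i=1}^t\frac{(2t)^{-|V_i|}}{e^{M/(2t)}}\cdot\frac{(z/(2t))^{|W_i|}}{M^{d-1}e^{zb_i/(2t)}}. \]
Both $\cX_i$ and $b_i$ are determined by the sets that precede $W_i$ in the partition. Summing over $W_t,V_t,\dots,W_1,V_1$ in turn and using (\ref{eq:sums}), we find that the total weight is at most $1$. On the other hand, $M^{dt}\le e^{M/2}$ for large $n$. So by (\ref{eq:b}), each partition in $\cE$ has weight at least $(2t)^{-M}z^{M/4}e^{-2M}$. Hence
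\[ \Pr[\cE]\le(e^8/z)^{M/4}\le n^{-\eps M/(16d)}\le n^{-6n}. \]
This contradicts (\ref{eq:lower}) and completes the proof. \qed

\medskip

\noindent
{\bf AI statement.} The results and the text of this manuscript were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{AW} M. Axenovich and S. Walzer, Boolean lattices: Ramsey properties and embeddings, \emph{Order} 34 (2017), 287--298.

\bibitem{AWfixed} M. Axenovich and C. Winter, Poset Ramsey numbers: large Boolean lattice versus a fixed poset, \emph{Combin. Probab. Comput.} 32 (2023), 638--653.

\bibitem{AWdiag} M. Axenovich and C. Winter, Diagonal poset Ramsey numbers, arXiv:2402.13423.

\bibitem{Bell} T. Bell, The Park--Pham theorem with optimal convergence rate, arXiv:2210.03691.

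\bibitem{diamond} T. Bohman, W. Cong, Q. Dubroff, T. Huang, Z. Li and B. Ngo, The $k$-color poset Ramsey number of the diamond is $2k$, arXiv preprint, October 2026.

\bibitem{GHM} K. Gajdzica, J. Hodor and P. Micek, Diagonal Boolean Ramsey numbers are superlinear, arXiv:2611.37436.

\bibitem{GMT} D. Gr\'osz, A. Methuku and C. Tompkins, Ramsey numbers of Boolean lattices, \emph{Bull. London Math. Soc.} 55 (2023), 914--932.

\bibitem{KT} H. A. Kierstead and W. T. Trotter, A Ramsey theoretic problem for finite ordered sets, \emph{Discrete Math.} 63 (1987), 217--223.

\bibitem{LT} L. Lu and J. C. Thompson, Poset Ramsey numbers for Boolean lattices, \emph{Order} 39 (2022), 171--185.

\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986), 445--446.

\bibitem{Meroueh} A. M\'eroueh, A LYM inequality for induced posets, \emph{J. Combin. Theory Ser. A} 155 (2018), 398--417.

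\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, Paris, 1985.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\end{thebibliography}

\end{document}
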